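\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}

\title{The cover time of a random geometric graph\\ in the plane and in bounded regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in a $d$-dimensional region $A$ of volume 1, and join nearby pairs so that the mean degree is asymptotic to $c\log n$. We find the first-order asymptotics of the cover time $\tau$ of simple random walk on this graph, for every $c$ above the connectivity threshold. If $d=2$ and $A$ is the torus, a smoothly bounded region or a convex polygon, then
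$$
\frac{\tau}{n\log n}\toP \frac c2\,\max_{0\le y\le1}\Big(\frac2c\sqrt{1-y}+\sqrt{2\log\frac{c}{c-y}}\Big)^2 .
$$
This settles the case missing from a theorem of Cooper and Frieze, who obtained the smaller constant $c\log(c/(c-1))$ for the torus with $d\ge3$. When $d\geq3$ and $A$ has a boundary, we show that the limit is $c\log(c/(c-c_*))$, where $c_*$ is the constant in Penrose's strong law for the coverage threshold of $A$. Non-uniform densities are allowed. The proofs apply Penrose's face-by-face treatment of boundary effects to the Gaussian free field of the graph.
\end{abstract}

\section{Introduction}

Scatter $n$ points at random in a $d$-dimensional region $A$, and join each pair lying within distance $r$. How long does a simple random walk on the resulting graph take to visit every vertex? We study this {\em cover time} for large $n$, with $r=r_n$ chosen so that a typical degree is close to $c\log n$ for a constant $c$. This is the range in which the graph becomes connected.

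The question comes from wireless sensor networks, where queries may be passed along random walks, so the planar case is of particular interest. For $d=2$, Avin and Ercal \cite{AE} showed that the cover time has order $n\log n$ when $c$ is large enough. Martinez and Mitsche \cite{MM} extended this to all $c$ above the connectivity threshold. For uniform points on the torus with $d\ge3$ and $c>1$, Cooper and Frieze \cite{CF} found the exact asymptotics, namely
\begin{equation}\label{CF}
c\log\Big(\frac{c}{c-1}\Big)\,n\log n .
\end{equation}
Their theorem excludes $d=2$, where the walk returns to its starting region on every length scale. As far as we know, the planar constant has remained undetermined, and so has the constant for regions with a boundary in any dimension.

We determine both. In the plane, (\ref{CF}) is too small for every $c>1$. Two effects contribute at the same order: some vertices have unusually low degree, and some neighbourhoods are visited unusually seldom. The constant comes from the best combination of the two.

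The role of the boundary depends on the dimension. For $d\ge3$ it changes the limit. For example, in a convex polyhedron the limit depends on the sharpest edge once that edge is sharper than a right angle. For $d=2$ the boundary ties exactly with the interior.

Our treatment of the boundary is taken from Penrose's work \cite{Pen} on the {\em coverage threshold}, the least radius at which balls centred on the sample cover $A$. His idea is to treat the faces of $A$ separately. The dimension of a face fixes, through packing and covering numbers, how many opportunities it offers for a sparse ball. Its angular volume fixes, through Chernoff bounds, the cost of each opportunity. We apply this accounting to the Gaussian free field of the graph, whose maximum determines the cover time by results of Ding, Lee and Peres \cite{DLP}, Ding \cite{Ding} and Zhai \cite{Zhai}. In the plane the faces alone are not enough, and we must also account for the layers at each intermediate distance from the boundary.

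We mention some related work. Von Luxburg, Radl and Hein \cite{LRH} showed, for $d\geq3$ and under conditions on $r$, that effective resistances in such graphs are close to sums of reciprocal degrees. We need the logarithmic term that appears in addition when $d=2$, with its exact coefficient. For the planar lattice torus and for Brownian motion, the first-order cover time was found in \cite{DPRZ}, and limit laws have recently been obtained in \cite{Zhou,DRZ}. The effect of low degrees is absent from those models.

We consider only first-order asymptotics, and we do not treat the case where $c$ equals the connectivity threshold.

\section{Definitions and notation}\label{secdefs}

Let $d\ge2$, and let $\theta_d$ be the volume of the unit ball in $\R^d$. Our model has the following components.
\begin{itemize}
\item A set $A$ which is either (T) the flat torus $\R^d/\Z^d$, or (S) the closure of a bounded connected open set in $\R^d$ with $C^2$ boundary, or (P) a convex polytope in $\R^d$ with non-empty interior.
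\item A probability measure $\mu$ on $A$, with a density $f$ that is continuous and strictly positive on $A$.
\item Independent points $X_1,X_2,\ldots$ with distribution $\mu$. We set $\X_n:=\{X_1,\ldots,X_n\}$.
\item Radii $r_n$ with $n\theta_dr_n^d/\log n\to c\in(0,\infty)$.
\end{itemize}
The graph $G_n$ has vertex set $\X_n$, with an edge between any two points at distance at most $r_n$. Let $e_n$ be its number of edges. Let $\tau$ be the number of steps a simple random walk on $G_n$ takes to visit all vertices, and let $\E_v$ denote expectation for the walk started at $v$, given $G_n$.

Let $\Phi(A)$ be the set of {\em faces} of $A$. This is $\{A\}$ in case (T) and $\{A,\partial A\}$ in case (S). In case (P) it consists of all non-empty closed faces, including $A$ itself. For $\varphi\in\Phi(A)$, let $D(\varphi)$ be the dimension of $\varphi$. Let $\cK_\varphi$ be the tangent cone of $A$ at a relative interior point of $\varphi$; it is convex, and determined up to rotation. Let $\omega_\varphi$ be the fraction of the unit ball occupied by $\cK_\varphi$, let $f_\varphi:=\min_\varphi f$, and let $f_0:=\min_Af$. Set
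\begin{equation}\label{cstar}
\gamma_\varphi:=\frac{D(\varphi)}d,\qquad \lambda_\varphi:=c\,\omega_\varphi f_\varphi,\qquad c_*:=\max_{\varphi\in\Phi(A)}\frac{\gamma_\varphi}{\omega_\varphi f_\varphi}.
\end{equation}
Thus $c>c_*$ if and only if $\lambda_\varphi>\gamma_\varphi$ for every face. When $d=2$ we have $c_*=1/f_0$, and we write $\lambda:=cf_0$.

For $0\le y\le\gamma<\kappa$ and $\sigma\ge0$, define
\begin{equation}\label{Psidef}
\xi_\kappa(y):=\sqrt{2\log\frac{\kappa}{\kappa-y}},\qquad
\Psi(\gamma,\kappa,\sigma):=\max_{0\le y\le\gamma}\Big(\sqrt{2\sigma(\gamma-y)}+\xi_\kappa(y)\Big).
\end{equation}
The function $\Psi$ is continuous. For $\lambda>1$ set
$$
\Gamma(\lambda):=\Psi(1,\lambda,2/\lambda^2)=\max_{0\le y\le1}\Big(\frac2\lambda\sqrt{1-y}+\xi_\lambda(y)\Big).
$$

For $g:\X_n\to\R$ let $\cE(g):=\sum(g(v)-g(w))^2$, the sum being over the edges $vw$ of $G_n$. Suppose $G_n$ is connected. Its {\em Gaussian free field} $\eta$ is the random function that vanishes at $X_1$ and has density proportional to $\exp(-\cE(g)/2)$. For a linear functional $\ell$ that vanishes on constants,
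\begin{equation}\label{norm}
\Var\,\ell(\eta)=\|\ell\|^2:=\sup\{\ell(g)^2:\cE(g)\le1\}.
\end{equation}
In particular $R(v,w):=\Var(\eta(v)-\eta(w))$ is the effective resistance between $v$ and $w$; see \cite[Chapter 2]{LP}. Let $R_{\max}:=\max_{v,w}R(v,w)$, and let $M_n$ be the mean of $\max_v\eta(v)$. All of these are computed given $G_n$. The value of $M_n$ does not depend on the vertex at which $\eta$ is pinned.

We write $r$ for $r_n$ and $L$ for $\log n$. The closed ball with centre $x$ and radius $t$ is $B(x,t)$, the origin is $o$, and $|\cdot|$ denotes volume. The abbreviation `whp' means `with probability tending to 1'. The letter $C$ stands for constants depending only on $A$, $f$ and $c$. Constants implied by $O(\cdot)$ may also depend on fixed parameters such as $\delta$, but never on $n$ or on the points, vertices and functions under consideration.

\section{Laws of large numbers for the cover time}

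Our main result concerns the plane.

\begin{theo}\label{th2}
Suppose $d=2$ and $cf_0>1$. Then as $n\to\infty$,
$$
\max_{v\in\X_n}\E_v\left|\frac{\tau}{n\log n}-\frac c2\,\Gamma(cf_0)^2\int_Af^2\right|\toP0 .
$$
\end{theo}

So the limit describes both the cover time and its expectation, from every starting vertex. In higher dimensions the result takes a different form.

\begin{theo}\label{th3}
Suppose $d\ge3$ and $c>c_*$. Then as $n\to\infty$,
$$
\max_{v\in\X_n}\E_v\left|\frac{\tau}{n\log n}-c\log\Big(\frac{c}{c-c_*}\Big)\int_Af^2\right|\toP0 .
$$
\end{theo}

The uniform case on the torus is the theorem of Cooper and Frieze. Evaluating (\ref{cstar}) gives further examples.

\begin{coro}
Suppose $d\ge3$, $|A|=1$ and $f\equiv1$. For $c>c_*$ the cover time is asymptotic in probability to $c\log(c/(c-c_*))\,n\log n$, where
\begin{itemize}
\item $c_*=2-2/d$ if $A$ has $C^2$ boundary;
\item $c_*=2^{d-1}/d$ if $A=[0,1]^d$;
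\item $c_*=\max(4/3,\,2\pi/(3\vartheta))$ if $d=3$ and $A$ is a convex polyhedron with smallest dihedral angle $\vartheta$.
\end{itemize}
\end{coro}

\begin{remk}
Taking $y=1$ in the definition of $\Gamma$ would reproduce (\ref{CF}). That choice is never optimal, because $\sqrt{1-y}$ has infinite slope at $y=1$. For example, if $f\equiv1$ and $c=2$, the planar constant is $2.185\ldots$, while (\ref{CF}) gives $1.386\ldots$.
\end{remk}

\begin{remk}
In cases (S) and (P), $c_*$ is the almost sure limit of $n\theta_d\rho_n^d/\log n$, where $\rho_n$ is the coverage threshold \cite[Theorems 4.1 and 4.2]{Pen}. It is also the threshold for connectivity of $G_n$; see \cite[Chapter 13]{RGG} and \cite{PYH}. For $c<c_*$ the cover time is therefore infinite whp.
\end{remk}

Both theorems follow from the next result.

\begin{prop}\label{propM}
Suppose $c>c_*$. Then whp $G_n$ is connected and $R_{\max}=O(1/\log n)$. Moreover
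$$
M_n\toP\begin{cases}\Gamma(cf_0)&\text{if } d=2,\\ \sqrt{2\log(c/(c-c_*))}&\text{if } d\ge3.\end{cases}
$$
\end{prop}

\section{Strategy of proofs}

From now on we assume $c>c_*$. We use three known results. Set $H(t):=1-t+t\log t$.

\begin{lemm}[{\cite[Lemmas 1.1 and 1.3]{RGG}}]\label{chernoff}
If $Z$ is binomial with mean $m$, then $\exp(-mH(k/m))$ bounds $\Pr[Z\le k]$ for $0<k\le m$, and bounds $\Pr[Z\ge k]$ for $k\ge m$. If $Z$ is Poisson with mean $m$ and $k\geq1$ is an integer, then
$$\Pr[Z=k]\ge(2\pi k)^{-1/2}e^{-1/12}\exp(-mH(k/m)).$$
\end{lemm}

\begin{lemm}[{\cite[Theorems 2.1.1 and 2.2.3]{AT}}]\label{gauss}
Let $(Y_i)$ and $(Y_i')$ be finite centred Gaussian families.

(a) For $t>0$, $\Pr[|\max Y_i-\E\max Y_i|>t]\le2\exp(-t^2/(2\max_i\Var Y_i))$.

(b) If $\Var(Y_i-Y_j)\le\Var(Y'_i-Y'_j)$ for all $i,j$, then $\E\max Y_i\le\E\max Y_i'$.
\end{lemm}

\begin{lemm}[{Zhai \cite[Theorem 1.1]{Zhai}}]\label{zhai}
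There are universal constants $a_1,a_2>0$ with the following property. Consider a finite connected graph with $e$ edges, largest effective resistance $R$, and expected free field maximum $M$. Then for every starting vertex and all $t\ge a_1$,
$$
\Pr\big[\,|\tau-eM^2|\ge e(\sqrt{tR}\,M+tR)\big]\le a_1\exp(-a_2t).
$$
\end{lemm}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th3}, given Proposition \ref{propM}]
We have $\E[e_n]\sim\frac12n^2\theta_dr^d\int f^2$ and $\Var(e_n)=O(n^2r^d+n^3r^{2d})=O(nL^2)$. Hence $e_n/(nL)\toP(c/2)\int f^2$. Integrating the bound in Lemma \ref{zhai} shows that whp
$$\max_v\E_v|\tau-e_nM_n^2|=O\big(e_n(R_{\max}^{1/2}M_n+R_{\max})\big)=o(nL).$$
The theorems follow on inserting the limit of $M_n$.
\end{proof}

Here is a heuristic account of Proposition \ref{propM}. The value $\eta(v)$ should be the sum of a local term, with variance $1/\deg(v)$, and a smooth field. Suppose the degree is Poisson with mean $\kappa L$. Averaging over the degree, the local term exceeds $x$ with probability about $n^{-y}$, where $y=\kappa(1-e^{-x^2/2})$, that is, $x=\xi_\kappa(y)$. If the smooth field has variance $\sigma/L$, it exceeds $h$ with probability about $n^{-h^2/(2\sigma)}$. Among $n^\gamma$ vertices the maximum should therefore be $\Psi(\gamma,\kappa,\sigma)$.

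Near a face $\varphi$ we have $\gamma=\gamma_\varphi$ and $\kappa=\lambda_\varphi$, just as in \cite{Pen}. For $d\ge3$ the smooth field is negligible. For $d=2$ it is logarithmically correlated, with $\sigma=2/\lambda^2$ in the interior. At distance $n^{-\beta}$ from the boundary its variance is larger by a factor $1+2\beta$, while the number of vertices drops to $n^{1-\beta}$.

The difficulty is that the graph has empty patches of diameter comparable to $r$, and when $c$ is near $c_*$ these almost disconnect it. In Section \ref{secsample} we show, face by face, that they can be bypassed by chains of well populated cubes. In Section \ref{secvar} we use these chains to estimate variances, with sharp constants when $d=2$. In Section \ref{secmax} we obtain the upper bound on $M_n$ from a first moment estimate, and the lower bound from a comparison with a field indexed by a tree.

\section{Geometry of the sample}\label{secsample}

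\subsection{The shape of $A$ near a face}

The first lemma is a version of the decomposition in \cite[Section 6.4]{Pen}.

\begin{lemm}[Local shape]\label{shape}
Given $\Theta\ge1$, there is $K_1<\infty$ such that the following holds for large $n$. For each $x\in A$ there are a face $\varphi$, a point $z\in\varphi$ with $\|x-z\|\le K_1r$, and a rotated copy $\cK$ of $\cK_\varphi$, such that for all $y\in B(z,\|x-z\|+\Theta r)$,
\begin{equation}\label{sandwich}
y\in A\ \Rightarrow\ \dist(y,z+\cK)\le r^{3/2};\qquad B(y,r^{3/2})\subset z+\cK\ \Rightarrow\ y\in A.
\end{equation}
Consequently, for some sequence $\eps_n\to0$, the set $A$ is covered by the sets
\begin{equation}\label{Aphi}
A_\varphi:=\{x\in A:\dist(x,\varphi)\le K_1r,\ n\mu(B(x,r))\ge(\lambda_\varphi-\eps_n)L\},
\end{equation}
for $\varphi\in\Phi(A)$. These satisfy $n|A_\varphi|\le n^{\gamma_\varphi+o(1)}$.
\end{lemm}

\begin{proof}
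In case (T), or in case (S) with $\dist(x,\partial A)>\Theta r$, take $\varphi=A$ and $z=x$. Otherwise in case (S), take $z$ to be a nearest boundary point. Then $\partial A$ stays within $O(r^2)$ of its tangent plane in the ball concerned.

In case (P), let $N$ be the number of facets. By Hoffman's bound \cite{Hof} there is $h_0\geq1$ such that, for all small $t$, any facets whose hyperplanes pass within $t$ of a point $x\in A$ have a common point within $h_0t$ of $x$. Set $T_0:=1$ and $T_{j+1}:=2h_0T_j+\Theta$. For some $j\le N$, no facet hyperplane has its distance from $x$ in $(T_jr,T_{j+1}r]$. Let $\varphi$ be the intersection of the facets whose hyperplanes pass within $T_jr$ of $x$, with $\varphi=A$ if there are none. Choose $z\in\varphi$ within $h_0T_jr$ of $x$. The other facet hyperplanes miss $B(z,\|x-z\|+\Theta r)$, so $A$ coincides with $z+\cK_\varphi$ in this ball.

Since $\cK+\cK\subset\cK$, (\ref{sandwich}) gives $|B(x,r)\cap A|\ge(\omega_\varphi-o(1))\theta_dr^d$. Also $f\ge f_\varphi-o(1)$ on this set, so $x\in A_\varphi$ for a suitable sequence $\eps_n$. Finally $|A_\varphi|=O(r^{d-D(\varphi)})$.
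\end{proof}

\subsection{Chains of dense cells}

Fix a small $\delta>0$. Divide space into half-open grid cubes of side $1/\lceil\sqrt d/(\delta r)\rceil$, so that each has diameter at most $\delta r$. A {\em cell} is a grid cube whose closure lies in $A$. Let $N_Q$ be the number of vertices in the cell $Q$. Given $\alpha>0$, call $Q$ {\em dense} if $N_Q\ge\alpha L$, and {\em sparse} otherwise. Two cells are {\em linked} if their union has diameter at most $r$. A {\em chain} is a sequence of dense cells in which consecutive cells are linked.

Tessellations of this kind are standard in the study of connectivity; see \cite{RGG,BBKMW}. The use of two half-balls in the next proof also comes from that setting.

\begin{lemm}[Dense cells]\label{dense}
Suppose $\delta$ is small enough, and $\alpha$ is small enough given $\delta$. Then there is $K<\infty$ such that whp, for every $x\in A$:

(a) the ball $B(x,r)$ contains a dense cell;

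(b) any two dense cells in $B(x,4r)$ are joined by a chain of at most $K$ cells lying in $B(x,Kr)$.
\end{lemm}

\begin{proof}
Choose $h$ such that each cone $\cK_\varphi$ contains a unit ball whose centre has norm at most $h$. Set $\vartheta:=(3h+3)\delta$, and assume $\vartheta<1/4$. For a rotated copy $\cK$ of $\cK_\varphi$, let
$$W:=\{y\in\cK:\|y\|\le1-\vartheta,\ |y_1|>\vartheta\},$$
where $y_1$ is the first coordinate of $y$. Then $|W|\ge\omega_\varphi\theta_d-C_0\delta>0$ for a constant $C_0=C_0(A)$ and small $\delta$. If $D(\varphi)>0$, let $m_\varphi$ be the least number of cells with total volume at least $(\omega_\varphi\theta_d-C_0\delta)r^d$. If $D(\varphi)=0$, let $m_\varphi:=1$. These numbers are bounded by some $K_0=K_0(\delta)$.

We claim that whp,
\begin{equation}\label{fewsparse}
B(z,Lr)\text{ contains fewer than $m_\varphi$ sparse cells, for all $\varphi$ and all $z\in\varphi$.}
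\end{equation}
The face $\varphi$ is covered by $O(r^{-D(\varphi)})$ balls of radius $r$. So at most $n^{\gamma_\varphi+o(1)}$ sets of $m_\varphi$ cells need be considered. If $D(\varphi)>0$, the mean number of vertices in such a set is at least $(\lambda_\varphi-C\delta)L$. If all its cells are sparse, it holds at most $K_0\alpha L$ vertices. By Lemma \ref{chernoff}, for small $\alpha$ this has probability at most $n^{-\lambda_\varphi+2C\delta}$. Since $\lambda_\varphi>\gamma_\varphi$, the union bound suffices for small $\delta$. If $D(\varphi)=0$ there are only $n^{o(1)}$ cells to consider, and each is sparse with polynomially small probability. This proves the claim.

Assume (\ref{fewsparse}) holds and $n$ is large. Fix $x$, and apply Lemma \ref{shape} with $\Theta=20K_0+20$. Translate and rescale so that $z=o$ and $r=1$. All points below lie in the ball where (\ref{sandwich}) applies. Choose $p$ with $\|p\|\le h$ and $B(p,1)\subset\cK$.

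For $y$ within $\delta$ of $\cK$, let $Q[y]$ be the grid cube containing $y+3\delta p$. We have $B(y+3\delta p,2\delta)\subset\cK$, so $Q[y]$ is a cell by (\ref{sandwich}). Also
\begin{equation}\label{Qy}
Q[y]\subset B(y,\vartheta-2\delta).
\end{equation}
Note that $Q[a+y]$ is defined whenever $a\in A$ and $y\in\cK$.

The cells $Q[x+y]$, $y\in W$, lie in $B(x,1)$ and cover a translate of $W$. There are at least $m_\varphi$ of them, so one is dense. This gives (a).

For (b), set $T:=\|x\|+5$, and consider the $2K_0+1$ annuli
$$\{y:T+10i<\|y\|<T+10i+10\},\qquad 0\le i\le2K_0.$$
Each cell meets at most two of them. By (\ref{fewsparse}) for the face $A$, one of them meets no sparse cell. Let $T'$ be its middle radius. The set $Z:=\{y\in\cK:|\,\|y\|-T'|\le3\}$ is connected, because $\cK$ is a convex cone with non-empty interior and $d\ge2$. Hence the cells $Q[y]$, $y\in Z$, are dense and are joined to one another by chains of such cells. Any dense cell containing a point with $|\,\|y\|-T'|\le2$ is linked to one of them.

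Let $Q\subset B(x,4)$ be dense. We show that some chain starting from $Q$ leaves $B(o,T'-2)$. Suppose not, and let $S$ be the closure of the union of all cells that can be reached from $Q$. Let $a^+$ and $a^-$ be points of $S$ with largest and smallest first coordinate. Consider the cells $Q[a^++y]$ for $y\in W$ with $y_1>0$, and $Q[a^-+y]$ for $y\in W$ with $y_1<0$. By (\ref{Qy}), each is disjoint from $S$ and linked to a cell that can be reached from $Q$. So each is sparse. These cells cover disjoint translates of the two halves of $W$, so there are at least $m_\varphi$ of them. This contradicts (\ref{fewsparse}).

Stopping the chain at its first exit from $B(o,T'-2)$, we can join $Q$ to the cells $Q[y]$, $y\in Z$. Thus any two dense cells in $B(x,4)$ are joined by a chain in $B(o,T'+4)$. This ball has bounded radius and contains a bounded number of cells, so (b) follows.
\end{proof}

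\subsection{Irregular cells and vertices of low degree}

Call a cell $Q$ {\em regular} if $|N_Q-n\mu(Q)|\le\delta n\mu(Q)$, and {\em irregular} otherwise. We take $\alpha$ small enough that regular cells are dense.

\begin{lemm}\label{regular}
Suppose $d=2$. Let $V$ be the set of points within distance $2r$ of an irregular cell. Then whp $\max_QN_Q=O(L)$, and
\begin{equation}\label{Vbound}
\sup_{z\in A}\int_V\max(\|x-z\|,r)^{-2}\,dx=O(1).
\end{equation}
\end{lemm}

\begin{proof}
The first assertion follows from Lemma \ref{chernoff} and the union bound.

Among $2m$ irregular cells, there are $m$ whose counts deviate in the same direction. The count in their union then deviates from its mean by a proportion at least $\delta$. For a given set of $m$ cells this has probability at most $2n^{-am}$, where $a=a(\delta)>0$. There are at most $n^{1+o(1)}$ sets of $m$ cells that fit into a ball of radius $Lr$. Taking $m>1/a$, we find that whp every such ball contains fewer than $2m$ irregular cells.

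Hence $V$ has area $O(r^2)$ in each square of a grid of side $Lr$. The squares within distance $Lr$ of $z$ contribute $O(1)$ to (\ref{Vbound}). The others contribute $O(\sum_{j\le1/r}j\,(jL)^{-2})=O(1/L)$.
\end{proof}

The next lemma adapts the packing argument of \cite[Lemma 6.2]{Pen}.

\begin{lemm}[Low degrees]\label{low}
Suppose $D(\varphi)>0$, $0<a<\lambda_\varphi$ and $y_1>\lambda_\varphi H(a/\lambda_\varphi)$. Let $\delta$ be small enough, and let $U$ be a compact subset of the relative interior of $\varphi$ on which $f<f_\varphi+\delta$. For each $n$, suppose we are given at most $n$ deterministic subsets of $U$, each consisting of at least $n^{y_1-o(1)}$ points at mutual distances greater than $4r$. Then whp each subset has a point within $\delta r$ of a vertex of degree at most $aL$.
\end{lemm}

\begin{proof}
Replace $\X_n$ by a Poisson process with intensity $n\mu$. For $x\in U$ and large $n$, the mean number of points in $B(x,(1+\delta)r)$ lies between $\lambda_\varphi L$ and $(\lambda_\varphi+C\delta)L$. By Lemma \ref{chernoff}, if $\delta$ is small there is $y_2<y_1$ such that this ball holds exactly $\lfloor aL\rfloor$ points with probability at least $n^{-y_2}$. Given that event, one of these points lies in $B(x,\delta r)$ with probability bounded away from zero. Such a point has degree at most $aL$.

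Within each subset the balls are disjoint. So the probability that some subset fails is at most $n\exp(-n^{y_1-y_2-o(1)})$. Conditioning the Poisson process to have exactly $n$ points multiplies this by $O(n^{1/2})$.
\end{proof}

\section{Variance estimates}\label{secvar}

When $d=2$, define $s(x)$ and $\beta(x)$ for $x\in A$ by
$$
s(x)=n^{-\beta(x)}:=\min\big(1,\max(\dist(x,\partial A),r)\big),
$$
with $s(x):=1$ on the torus. For large $n$ we have $r\ge n^{-1/2}$, so $0\le\beta(x)\le1/2$. Set $\sigma(x):=2(1+2\beta(x))/\lambda^2$ if $d=2$, and $\sigma(x):=0$ if $d\ge3$.

By an {\em average} we mean a linear functional of $g$ that takes the value 1 when $g\equiv1$. The first two subsections prove the following.

\begin{prop}\label{varupper}
Let $\eps>0$. Whp, $G_n$ is connected, $R_{\max}=O(1/L)$, and there are averages $\ell_v$, $v\in\X_n$, only $O(L)$ of them distinct, such that
\begin{equation}\label{varbound}
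\Var\big(\eta(v)-\ell_v(\eta)\big)\le\frac1{\deg(v)}+\frac{\sigma(v)+\eps}{L}\qquad\text{for all }v\in\X_n.
\end{equation}
\end{prop}

Throughout, we assume the conclusions of Lemma \ref{dense} hold, and those of Lemma \ref{regular} if $d=2$. Since $A$ is connected, Lemma \ref{dense} shows that $G_n$ is connected, with all degrees at least $\alpha L-1$.

\subsection{Smoothing, and the case $d\ge3$}

For averages $\ell$ and $\ell'$, write $\ell\approx\ell'$ if $\|\ell-\ell'\|=O(1/L)$ in the norm (\ref{norm}). We denote a functional by its value at a generic function $g$.

For a dense cell $Q$, let $g_Q$ be the mean of $g$ over the vertices in $Q$. If $Q$ and $Q'$ are dense and linked, then by Jensen's inequality
\begin{equation}\label{jensen}
(g_Q-g_{Q'})^2\le\frac1{N_QN_{Q'}}\sum_{v\in Q,\,w\in Q'}(g(v)-g(w))^2,
\end{equation}
and each non-zero term on the right comes from an edge.

For $x\in A$, let $Q(x)$ be the dense cell containing $x$, if there is one. Otherwise let it be the first dense cell in $B(x,r)$, in some fixed order. Put $\hat g(x):=g_{Q(x)}$. Let $\cE_x(g)$ be the part of $\cE(g)$ that comes from edges inside $B(x,Kr)$. By Lemma \ref{dense}(b) and (\ref{jensen}),
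\begin{equation}\label{osc}
(\hat g(x)-\hat g(y))^2=O(\cE_x(g)/L^2)\qquad\text{for }x,y\in A,\ \|x-y\|\le2r.
\end{equation}

We smooth $\hat g$ with the kernel used in \cite{BIK}. Set $r':=(1-2\delta)r$ and $k(y):=\max(r'^2-\|y\|^2,0)$, and define
$$
u(x):=\frac{\int_Ak(y-x)\hat g(y)\,dy}{\int_Ak(y-x)\,dy},\qquad x\in A.
$$
The denominator has order $r^{d+2}$, uniformly in $x$. So (\ref{osc}) gives $\|\nabla u(x)\|^2=O(\cE_x(g)/(rL)^2)$. Since $\int_A\cE_x(g)\,dx=O(r^d\cE(g))$, we obtain
\begin{equation}\label{crude}
\int_A\|\nabla u\|^2=O(r^{d-2}\cE(g)/L^2).
\end{equation}

We extend $u$ to $\R^d$ as follows. In case (T) we extend it periodically. In the other cases $A$ is a Lipschitz domain, so there is a bounded linear extension operator on the Sobolev space $H^1(A)$ \cite[Chapter VI]{Stein}. We apply it to $u$ minus its mean, and then add the mean back. By the Poincar\'e inequality on $A$, (\ref{crude}) remains true with $A$ replaced by any ball of bounded radius. The map $g\mapsto u$ is linear and preserves constants.

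Suppose $r\le t\le1$, and $\nu,\nu'$ are probability measures with densities $O(t^{-d})$, supported in a common ball of radius $O(t)$. The Cauchy--Schwarz inequality, the Poincar\'e inequality on that ball and (\ref{crude}) give
\begin{equation}\label{junction}
\Big\|\int u\,d\nu-\int u\,d\nu'\Big\|=O\big((r/t)^{(d-2)/2}/L\big).
\end{equation}
Let $\bar u(x,t)$ be the mean of $u$ over $B(x,t)$.

Fix a vertex $v$. Let $g^*(v)$ be the mean of $g$ over the neighbours of $v$, and let $\cE^v(g)$ be the part of $\cE(g)$ that comes from edges at $v$. Then
\begin{equation}\label{local}
(g(v)-g^*(v))^2\le\cE^v(g)/\deg(v).
\end{equation}
We claim that
\begin{equation}\label{firststep}
g^*(v)\approx\bar u(v,r).
\end{equation}
Every vertex $w$ is adjacent to all other vertices of $Q(w)$, so $(g(w)-\hat g(w))^2\le\cE^w(g)/(\alpha L)$. The mean of $g(w)-\hat g(w)$ over the neighbours $w$ of $v$ therefore has square at most $2\cE(g)/(\alpha L\deg(v))=O(\cE(g)/L^2)$. By (\ref{osc}), the mean of $\hat g(w)$ over these neighbours is $\approx\hat g(v)$, and $\hat g(v)$ is $\approx$ the mean of $u$ over $A\cap B(v,r)$. Now (\ref{junction}) gives the claim.

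\begin{proof}[Proof of Proposition \ref{varupper} for $d\ge3$]
Fix $x_0\in A$. Summing (\ref{junction}) over $t=r,2r,4r,\ldots$ gives $\bar u(v,r)\approx\bar u(x_0,1)$. Take $\ell_v:=\bar u(x_0,1)$ for every $v$. By (\ref{local}) and (\ref{firststep}),
$$\|g(v)-\ell_v\|\le\deg(v)^{-1/2}+O(1/L).$$
This gives (\ref{varbound}), and the bound on $R_{\max}$ follows by the triangle inequality.
\end{proof}

\subsection{The sharp upper bound in the plane}

Suppose $d=2$. For a point $z$, an interval $I$ of angles and $t>0$, let
$$
S(z,I,t):=\frac1{|I|\log2}\int_I\int_1^2u(z+tq\,e^{i\theta})\,\frac{dq}q\,d\theta .
$$
This is the integral of $u$ against a probability density that is $O(t^{-2})$ when $|I|\ge1$. Integrating along rays from $z$ shows that for $t_1\le t_2$,
\begin{equation}\label{sector}
|S(z,I,t_1)-S(z,I,t_2)|\le\int J\,\|\nabla u\|,\qquad\int J^2=\frac{\log(2t_2/t_1)}{|I|}.
\end{equation}
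Here $J(x):=1/(|I|\,\|x-z\|)$ if $x-z$ has angle in $I$ and length in $[t_1,2t_2]$, and $J(x):=0$ otherwise.

Taking $z=v$, $|I|=2\pi$, $t_1=r$ and $t_2=1$, and using (\ref{crude}) and (\ref{junction}), we get $\|\bar u(v,r)-\bar u(x_0,1)\|=O(L^{-1/2})$ for a fixed $x_0\in A$. With (\ref{local}) and (\ref{firststep}) this shows that $R_{\max}=O(1/L)$. To prove (\ref{varbound}) we need a sharper form of (\ref{crude}).

\begin{lemm}\label{sharp}
Let $v$ be a vertex. Let $W$ be the set of $x\notin V$ with $B(x,r)\subset A$ and $\|x-v\|\ge3r$. Then for large $n$,
$$
\int_W\|\nabla u\|^2\le(1+C\delta)\frac{8\pi}{(\lambda L)^2}\big(\cE(g)-\cE^v(g)\big).
$$
\end{lemm}

\begin{proof}
We have $\int k=\pi r'^4/2$. So for $x\in W$,
$$
\nabla u(x)=\frac4{\pi r'^4}\int_{B(o,r')}y\,(\hat g(x+y)-\hat g(x))\,dy.
$$
For every unit vector $e$ we have $\int_{B(o,r')}(y\cdot e)^2dy=\pi r'^4/4$. Hence by the Cauchy--Schwarz inequality,
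$$
\|\nabla u(x)\|^2\le\frac4{\pi r'^4}\int_{B(o,r')}(\hat g(x+y)-\hat g(x))^2\,dy.
$$
The grid cubes containing $x$ and $x+y$ are linked regular cells, and neither contains $v$. A regular cell has $N_Q\ge(1-\delta)nf_0|Q|$. Integrate over $x\in W$ and apply (\ref{jensen}). Each edge is counted at most twice, so
$$
\int_W\|\nabla u\|^2\le\frac{8\,(\cE(g)-\cE^v(g))}{\pi r'^4(1-\delta)^2n^2f_0^2}.
$$
Since $n\pi r^2f_0\sim\lambda L$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{varupper} for $d=2$]
Let $t_0(x)$ be the minimum of 1 and the distance from $x$ to the corners of $A$, with $t_0(x):=1$ if there are no corners. There is $\rho=\rho(A,\delta)\in(0,1)$ such that, for each $z\in\partial A$, the set $A$ contains a circular sector with apex $z$, angle $\pi-\delta$ and radius $\rho t_0(z)$.

Fix a vertex $v$. Write $s:=s(v)$ and $t:=\max(t_0(v),r)$, so that $r\le s\le t\le1$. We pass from $\bar u(v,r)$ to $\bar u(v,t)$ in two stages.

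If $s<100r$, then $\bar u(v,r)\approx\bar u(v,s)$ by (\ref{junction}), and we set $J_1:=0$. Otherwise, with $I$ the full circle, (\ref{junction}) gives
$$\bar u(v,r)\approx S(v,I,3r),\qquad S(v,I,s/10)\approx\bar u(v,s).$$
Let $J_1$ be the function in (\ref{sector}) for these two radii.

If $s>\rho t/100$, then $\bar u(v,s)\approx\bar u(v,t)$, and we set $J_2:=0$. Otherwise let $z$ be a nearest boundary point to $v$, so that $\|z-v\|\le s$ and $t_0(z)\ge t/2$. Let $I'$ be the central interval of length $\pi-2\delta$ among the angles of the sector at $z$. Then
$$\bar u(v,s)\approx S(z,I',5s),\qquad S(z,I',\rho t/10)\approx\bar u(v,t).$$
Let $J_2$ be the function in (\ref{sector}) for these two radii.

The functions $J_1$ and $J_2$ have disjoint supports, contained in $A$ and at distance at least $3r$ from $v$. So $J:=J_1+J_2$ satisfies
\begin{equation}\label{Jnorm}
\int J^2\le\frac{\log(s/r)}{2\pi}+\frac{\log(1/s)}{\pi-2\delta}\le(1+C\delta)\frac{(1+2\beta(v))L}{4\pi}.
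\end{equation}
A point of the support of $J$ that is outside $W$ lies in $V$ or within $r$ of $\partial A$. The second possibility arises only for $J_2$, and only within distance $r/\sin(\delta/2)$ of $z$. Hence $\int_{W^c}J^2=O(1)$ by (\ref{Vbound}). By (\ref{crude}), it follows that $\int_{W^c}J\|\nabla u\|=O(\cE(g)^{1/2}/L)$.

Combining these estimates with (\ref{local}) and (\ref{firststep}), we obtain
$$
|g(v)-\bar u(v,t)|\le\Big(\frac{\cE^v(g)}{\deg(v)}\Big)^{1/2}+\int_WJ\,\|\nabla u\|+O\big(\cE(g)^{1/2}/L\big).
$$
By Lemma \ref{sharp}, (\ref{Jnorm}) and the Cauchy--Schwarz inequality, the first two terms on the right have sum at most
$$
\Big(\frac1{\deg(v)}+(1+C\delta)\frac{2(1+2\beta(v))}{\lambda^2L}\Big)^{1/2}\cE(g)^{1/2}.
$$

If $t=1$, let $\ell_v:=\bar u(x_0,1)$. Otherwise let $\ell_v:=\bar u(q,2^{-j})$, where $q$ is a nearest corner to $v$ and $j$ is the integer with $t\le2^{-j}<2t$. There are $O(L)$ such averages, and $\ell_v\approx\bar u(v,t)$ by (\ref{junction}). Taking $\delta$ small, we obtain (\ref{varbound}).
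\end{proof}

\subsection{Lower bounds on resistances}

If $v$ and $w$ are distinct and not adjacent, then taking $g=\mathbf 1_v/\deg(v)-\mathbf 1_w/\deg(w)$ in (\ref{norm}) gives
\begin{equation}\label{Rtrivial}
R(v,w)\ge1/\deg(v)+1/\deg(w).
\end{equation}
In the plane we improve on this as follows.

\begin{lemm}\label{Rlower}
Suppose $d=2$. Let $U$ be a closed square whose neighbourhood of radius ${\rm diam}(U)$ lies in the interior of $A$, with $f<f_0+\delta$ on that neighbourhood. In case (T), assume also that ${\rm diam}(U)<1/4$. Then whp, for all vertices $v,w\in U$ with $\|v-w\|\ge Lr$,
$$
R(v,w)\ge\frac1{\deg(v)}+\frac1{\deg(w)}+(1-C\delta)\frac{8}{(\lambda L)^2}\log\frac{\|v-w\|}r .
$$
\end{lemm}

\begin{proof}
Set $\rho:=\|v-w\|/3$, $\Lambda:=\log(\rho/r)$ and $q(x):=1/\max(\|x-v\|,r)$. Let $\psi_v(x):=\max(\log(\rho q(x)),0)$. Then $\psi_v=\Lambda$ on $B(v,r)$, $\psi_v=0$ outside $B(v,\rho)$, and $\int\|\nabla\psi_v\|^2=2\pi\Lambda$. On $B(x,2r)$ the function $\psi_v$ has Lipschitz constant at most $4q(x)$.

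We bound $\cE(\psi_v)$ by summing over pairs of cells $Q,Q'$ at distance at most $r$. Only cells in $B(v,2\rho)$ contribute. For all $a,x\in Q$ and $b,y\in Q'$,
$$
(\psi_v(a)-\psi_v(b))^2\le(\psi_v(x)-\psi_v(y))^2+C\delta r^2q(x)^2\le Cr^2q(x)^2 .
$$
By Lemma \ref{regular}, the pairs that include an irregular cell contribute $O(L^2)$ in total. The pairs of regular cells contribute at most
$$
\frac{(1+C\delta)n^2f_0^2}2\Big(\iint_{\|x-y\|\le(1+2\delta)r}(\psi_v(x)-\psi_v(y))^2dx\,dy+C\delta r^4\int_{B(v,2\rho)}q^2\Big).
$$
By Jensen's inequality along segments, the double integral is at most $(\pi/4)(1+2\delta)^4r^4\cdot2\pi\Lambda$. The last integral is at most $C\Lambda$. Since $\Lambda\to\infty$, for large $n$ we obtain
$$\cE(\psi_v)\le F:=(1+C\delta)(\lambda L)^2\Lambda/4 .$$
The same holds for $\psi_w$. Now take
$$
g:=\frac{\mathbf 1_v}{\deg(v)}+\frac\Lambda F\psi_v-\frac{\mathbf 1_w}{\deg(w)}-\frac\Lambda F\psi_w .
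$$
No edge has a non-zero increment for more than one of the four terms. Hence
$$\cE(g)\le1/\deg(v)+1/\deg(w)+2\Lambda^2/F=g(v)-g(w).$$
By (\ref{norm}), $R(v,w)\ge g(v)-g(w)$, and the result follows.
\end{proof}

\section{Proof of Proposition \ref{propM}}\label{secmax}

Connectivity and the bound on $R_{\max}$ are part of Proposition \ref{varupper}. It remains to find the limit of $M_n$.

\subsection{A general upper bound}

\begin{lemm}\label{upper}
Suppose $A$ is covered by Borel sets $A_1,\ldots,A_m$, which may depend on $n$, with $m$ fixed. Suppose that for each $i$ there are constants $\kappa_i>\gamma_i\ge0$ and $\sigma_i\ge0$ such that $n|A_i|\le n^{\gamma_i+o(1)}$ and, uniformly over $x\in A_i$,
$$
n\mu(B(x,r))\ge(\kappa_i-o(1))L,\qquad\sigma(x)\le\sigma_i .
$$
If $b>\max_i\Psi(\gamma_i,\kappa_i,\sigma_i)$, then $M_n\le b$ whp.
\end{lemm}

\begin{proof}
By continuity, choose $\eps>0$ such that $b_0:=b-2\eps$ satisfies
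$$b_0-\eps>\max_i\Psi(\gamma_i,\kappa_i,\sigma_i+\eps).$$
Fix $i$ and write $\sigma':=\sigma_i+\eps$. On the event in Proposition \ref{varupper}, for $v\in A_i$ the conditional probability given $G_n$ that $\eta(v)-\ell_v(\eta)>b_0$ is at most
$$
\exp\Big(\frac{-b_0^2/2}{1/\deg(v)+\sigma'/L}\Big)=\max_{0\le x\le b_0}\exp\Big(-\frac{x^2\deg(v)}2-\frac{(b_0-x)^2L}{2\sigma'}\Big).
$$
Round the maximizing $x$ down to a multiple of $\eps$. With $h_x:=\max(b_0-\eps-x,0)$, the last expression is at most
\begin{equation}\label{gridsum}
\sum_{x\in\eps\Z\cap[0,b_0]}\exp(-x^2\deg(v)/2)\,n^{-h_x^2/(2\sigma')}.
\end{equation}

Given the position of $v$, its degree is binomial with mean at least $(\kappa_i-o(1))L$. So the mean of $\exp(-x^2\deg(v)/2)$ is at most $n^{-y_x+o(1)}$, where $y_x:=\kappa_i(1-e^{-x^2/2})$. We must have $y_x+h_x^2/(2\sigma')>\gamma_i$. Otherwise (\ref{Psidef}) would give $x+h_x\le\Psi(\gamma_i,\kappa_i,\sigma')$, whereas $x+h_x\ge b_0-\eps$. Therefore the sum of (\ref{gridsum}) over the vertices in $A_i$ has mean tending to zero.

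Thus, given $G_n$, the probability that $\eta(v)-\ell_v(\eta)>b_0$ for some $v$ tends to zero in probability. There are only $O(L)$ distinct variables $\ell_v(\eta)$. Each has variance $O(1/L)$, by (\ref{varbound}) and the bound on $R_{\max}$. So the probability that one of them exceeds $\eps$ also tends to zero. Hence whp, $\max_v\eta(v)\le b-\eps$ with conditional probability at least $1/2$. Since $R_{\max}\to0$, Lemma \ref{gauss}(a) gives $M_n\le b$ whp.
\end{proof}

For the lower bounds we use the following identity, valid for $0<y<\kappa$ and $a:=\kappa-y$:
\begin{equation}\label{identity}
\kappa H(a/\kappa)=y-a\,\xi_\kappa(y)^2/2 .
\end{equation}

\subsection{The case $d\ge3$}

Apply Lemma \ref{upper} to the sets $A_\varphi$ of (\ref{Aphi}), with parameters $(\gamma_\varphi,\lambda_\varphi,0)$. The largest value of $\gamma_\varphi/\lambda_\varphi$ is $c_*/c$, so
$$
\max_\varphi\Psi(\gamma_\varphi,\lambda_\varphi,0)=\max_\varphi\xi_{\lambda_\varphi}(\gamma_\varphi)=\sqrt{2\log(c/(c-c_*))}.
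$$
This gives the upper bound.

For the lower bound, let $\varphi$ attain this maximum; then $D(\varphi)>0$. Set $a:=\lambda_\varphi-\gamma_\varphi$ and $y_0:=\lambda_\varphi H(a/\lambda_\varphi)$. By (\ref{identity}), $y_0<\gamma_\varphi$. Let $y_1\in(y_0,\gamma_\varphi)$.

Choose $U$ as in Lemma \ref{low}, with non-empty interior relative to $\varphi$. It contains $n^{\gamma_\varphi+o(1)}$ points at mutual distances greater than $4r$. Split these into groups of size $\lfloor n^{y_1}\rfloor$. By Lemma \ref{low}, whp there are $n^{\gamma_\varphi-y_1+o(1)}$ pairwise non-adjacent vertices of degree at most $aL$.

By (\ref{Rtrivial}) and Lemma \ref{gauss}(b), $M_n$ is then at least the expected maximum of that many independent centred Gaussian variables with variance $1/(aL)$. This tends to $\sqrt{2(\gamma_\varphi-y_1)/a}$. As $y_1\downarrow y_0$ the last quantity tends to $\xi_{\lambda_\varphi}(\gamma_\varphi)$, by (\ref{identity}). \qed

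\subsection{The case $d=2$: upper bound}

The next lemma says that the boundary ties with the interior, and that no layer between them does better.

\begin{lemm}\label{layers}
For $\lambda>1$ and $0\le\beta\le1/2$,
$$
\Psi\Big(\frac12,\frac\lambda2,\frac4{\lambda^2}\Big)=\Gamma(\lambda),\qquad
\Psi\Big(1-\beta,\lambda,\frac{2(1+2\beta)}{\lambda^2}\Big)\le\Gamma(\lambda).
$$
\end{lemm}

\begin{proof}
For the equality, replace $y$ by $y/2$ in (\ref{Psidef}). For the inequality we must bound
\begin{equation}\label{layerterm}
(2/\lambda)\sqrt{(1+2\beta)(1-\beta-y)}+\xi_\lambda(y),\qquad0\le y\le1-\beta.
\end{equation}
If $y\ge1/2$, then $(1+2\beta)(1-\beta-y)=1-y+\beta(1-2y)-2\beta^2\le1-y$, so (\ref{layerterm}) is at most $\Gamma(\lambda)$.

If $y<1/2$, we use $(1+2\beta)(1-\beta-y)\le(3-2y)^2/8$. This shows that (\ref{layerterm}) is at most $\chi(y):=(3-2y)/(\sqrt2\lambda)+\xi_\lambda(y)$. The inverse of $\xi_\lambda$ has derivative $\lambda xe^{-x^2/2}\le\lambda/\sqrt e$. Hence $\chi'\ge(\sqrt e-\sqrt2)/\lambda>0$, and
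$$\chi(y)\le\chi(1/2)=(2/\lambda)\sqrt{1/2}+\xi_\lambda(1/2)\le\Gamma(\lambda).\qedhere$$
\end{proof}

Let $\eps>0$. We apply Lemma \ref{upper} to the following cover of $A$.
\begin{itemize}
\item For each corner $\varphi$, take $A_\varphi$ with parameters $(0,\lambda_\varphi,4/\lambda^2)$. Here $\Psi=0$.
\item For each one-dimensional face $\varphi$, take $A_\varphi$ with parameters $(1/2,\lambda/2,4/\lambda^2)$.
\item For $\varphi=A$ and each $\beta\in\eps\Z\cap[0,1/2]$, take the set of $x\in A_\varphi$ with $\beta\le\beta(x)\le\beta+\eps$. This has area $O(n^{-\beta})$, so we may use the parameters $(1-\beta,\lambda,2(1+2\beta+2\eps)/\lambda^2)$.
\end{itemize}
By Lemma \ref{layers} and the continuity of $\Psi$, on letting $\eps\downarrow0$ we find that $M_n\le b$ whp for every $b>\Gamma(\lambda)$.

\subsection{The case $d=2$: lower bound}

We select vertices of low degree in a hierarchical pattern, and compare $\eta$ on these with a field indexed by a tree. Arguments with finitely many levels of this kind go back, for the lattice free field, to \cite{BDG}.

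Fix $y\in(0,1)$ and $x\in(0,\xi_\lambda(y))$. Set $h:=(2/\lambda)\sqrt{1-y}$ and $a:=\lambda-y$. By (\ref{identity}) we can choose $y_1$ with
\begin{equation}\label{y1}
\lambda H(a/\lambda)<y_1<y-ax^2/2 .
\end{equation}
Fix an integer $k\ge2$, and set $p:=(1-y_1)/k$ and $N:=\lfloor n^{p/2}\rfloor$. Let $\delta$ be small, and take a square $U$ as in Lemma \ref{Rlower}, with side $t_0$.

Call $U$ the square of level 0. Inside each square of level $j-1$, place $N^2$ squares of level $j$, with side $t_j:=t_0(2N)^{-j}$ and at mutual distances at least $t_j$. Continue up to level $k$, and call the squares of level $k$ {\em leaves}. Note that
$$
\log(t_j/r)=\tfrac12\big(y_1+(k-j)p+o(1)\big)L .
$$
Each leaf thus contains $n^{y_1+o(1)}$ points at distance more than $4r$ from each other and from its boundary. By Lemma \ref{low} with $\varphi=A$, whp each leaf $Q$ contains a vertex $v_Q$ of degree at most $aL$.

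Suppose the leaves $Q$ and $Q'$ first lie in different squares at level $j$. Then $\|v_Q-v_{Q'}\|\ge t_j$, so by Lemma \ref{Rlower}, whp for all such pairs
\begin{equation}\label{Rtree}
R(v_Q,v_{Q'})\ge(1-C\delta)\,\frac2L\Big(\frac1a+\frac{2y_1}{\lambda^2}+\frac{2(k-j)p}{\lambda^2}\Big).
\end{equation}

Attach independent centred Gaussian variables to the squares as follows. Each square of level $1,\ldots,k-1$ carries one, with variance $2p/(\lambda^2L)$. Each leaf carries two, with variances $1/(aL)$ and $2y_1/(\lambda^2L)$. For a leaf $Q$, let $Y_Q$ be the sum of the variables carried by $Q$ and by the squares containing it. The right side of (\ref{Rtree}) equals $(1-C\delta)\Var(Y_Q-Y_{Q'})$. So by Lemma \ref{gauss}(b), whp
\begin{equation}\label{compare}
M_n\ge(1-C\delta)^{1/2}\,\E\max_QY_Q .
\end{equation}

Call a square of level $j$, $1\le j\le k-1$, {\em high} if its own variable and those of its ancestors all exceed $ph$. Each variable does so with probability $n^{-p(1-y)+o(1)}$, and each square has $n^{p+o(1)}$ children. Given the earlier levels, the number of high squares at level $j$ is binomial. By Chebyshev's inequality and induction on $j$, this number is $n^{jpy+o(1)}$ whp. In particular, whp the high squares of level $k-1$ contain at least $n^{kpy-o(1)}=n^{(1-y_1)y-o(1)}$ leaves.

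The two variables of a leaf exceed $x$ and $y_1h$ respectively with probability $n^{-ax^2/2-y_1(1-y)+o(1)}$. By (\ref{y1}),
$$(1-y_1)y-ax^2/2-y_1(1-y)=y-y_1-ax^2/2>0 .$$
So whp this happens for some leaf in a high square, and then
$$\max_QY_Q\ge(k-1)ph+y_1h+x=(1-p)h+x .$$
Since $\Var Y_Q=O(1/L)$, Lemma \ref{gauss}(a) gives $\liminf_n\E\max_QY_Q\ge(1-p)h+x$.

Insert this in (\ref{compare}). Then let $\delta\downarrow0$, $k\to\infty$ and $x\uparrow\xi_\lambda(y)$, and take the supremum over $y\in(0,1)$. We find that $M_n\ge b$ whp for every $b<\Gamma(\lambda)$. This completes the proof of Proposition \ref{propM}, and hence of Theorems \ref{th2} and \ref{th3}. \qed

\end{document}
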